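\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\a{\alpha}
\def\e{\epsilon}
\def\bs{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{sta}[equation]{Statement}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Minimal sets near a union of two planes:\\ a crossing point or a neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of X.~Liang asserts that a two-dimensional Almgren minimal set in $\R^4$ which is close to a union of two almost orthogonal planes has a singular point of the same type. This is false as stated, because the complex hyperbola $zw=1$ is a minimal set. We give a short proof of a corrected theorem with the same hypotheses: the set is either a pair of smooth discs crossing at one point, or a smooth annulus. Liang's local and global conclusions follow for each fixed almost orthogonal pair of planes whose two characteristic angles differ.
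\end{abstract}

\section{Introduction}

Suppose that a minimal set is close to a minimal cone in some ball. Must it contain a point with the density of that cone? The question matters for the Bernstein problem: when the answer is yes, monotonicity shows that an entire minimal set which looks like the cone at infinity is a translate of it. We study the case where the cone is a union of two almost orthogonal planes in $\R^4$.

\begin{defn}[Almgren minimal sets]
Let $U$ be an open ball or $\R^4$. A deformation in $U$ is a Lipschitz map $\varphi:U\to U$ such that $\{\varphi\ne id\}$ and its image are relatively compact in $U$. A relatively closed set $E\subset U$ of locally finite $H^2$ measure is minimal if
\[H^2(E\bs\varphi(E))\le H^2(\varphi(E)\bs E)\]
for every deformation $\varphi$. It is reduced if it is the support of $H^2|_E$.
\end{defn}

Since $U$ is convex, the homotopy from the identity to $\varphi$ that is usually required exists automatically.

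Write $\R^4=\C^2$, with coordinates $z=x_1+ix_2$ and $w=x_3+ix_4$. Set $P^1=\{w=0\}$, $P^2=\{z=0\}$ and $P=P^1\cup P^2$. Up to an isometry, any union of two transverse planes is $P_\a=P^1\cup P^2_\a$, where $P^2_\a$ has the orthonormal basis
\[(\cos\a_1,\ \sin\a_1),\qquad(i\cos\a_2,\ i\sin\a_2).\]
The numbers $0<\a_1\le\a_2\le\frac\pi2$ are the characteristic angles. A point of a minimal set has type $2\P$ if a blow-up limit at that point is a union of two transverse planes. Closeness is measured by
\[d_{x,r}(E,F)=\frac1r\max\Big\{\sup_{E\cap B(x,r)}\dist(\cdot,F),\ \sup_{F\cap B(x,r)}\dist(\cdot,E)\Big\}.\]
The orthogonal projections from $P^2$ to $P^2_\a$ and back move a unit vector by at most $\cos\a_1$, so
\begin{equation}\label{near}
|d_{0,1}(E,P_\a)-d_{0,1}(E,P)|\le\cos\a_1.
\end{equation}

The answer to our question is yes for planes and $\mathbb Y$ cones, by David \cite{Da}, and for the tetrahedral cone in $\R^3$, by Caselli and Lihn \cite{CL}. Liang showed in \cite{L1} that $P_\a$ is minimal when $\a_1$ is near $\frac\pi2$. The main theorem of \cite{L2}, normalized to the unit ball, is the following. (We use the numbering of the arXiv version.)

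\begin{sta}[\cite{L2}, Theorem 1.16]\label{old}
There are $\theta_1<\frac\pi2$ and $\lambda>0$ such that, whenever $\a_1\ge\theta_1$, every reduced minimal set $E$ in $B(0,1)$ with $d_{0,1}(E,P_\a)\le\lambda$ has a point of type $2\P$ in $B(0,\frac1{100})$.
\end{sta}

This statement cannot be proved at full strength, because it is false.

\begin{thm}\label{counter}
For each $c\in\C\bs\{0\}$, the smooth surface $H_c=\{zw=c\}$ is a reduced minimal set in $\R^4$.
\end{thm}

Indeed $d_{0,r}(H_c,P)\le\sqrt{2|c|}/r$. By (\ref{near}), whatever $\theta_1$ and $\lambda$ are, Statement \ref{old} fails for all $\a$ with $\cos\a_1<\lambda$. Its two corollaries, Theorems 7.1 and 7.2 of \cite{L2}, fail as well. In particular $H_c$ is an entire minimal set which is not a cone.

Our main result keeps the hypotheses of Statement \ref{old}, and shows that a neck like that of $H_c$ is the only exception. Let $D=\{|z|<\frac12,\ |w|<\frac12\}$.

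\begin{thm}\label{main}
For every $\e>0$ there are $\theta_1<\frac\pi2$, $\lambda>0$ and $C_0>0$ with the following property. If $\a_1\ge\theta_1$ and $E$ is a reduced minimal set in $B(0,1)$ with $d_{0,1}(E,P_\a)\le\lambda$, then exactly one of the following holds.
\begin{itemize}
\item[(a)] $E\cap\overline D$ is the union of two smooth graphs $\{w=u^1(z),\,|z|\le\frac12\}$ and $\{z=u^2(w),\,|w|\le\frac12\}$ of slope at most $\e$. They meet at a single point, which lies in $B(0,\frac1{100})$ and has type $2\P$.
\item[(b)] $E\cap\overline D$ is a smooth embedded annulus, and $\a_2-\a_1\le C_0\,d_{0,1}(E,P_\a)$.
\end{itemize}
\end{thm}

Both cases occur, as $P$ and $H_c$ show. The conclusion of Statement \ref{old} therefore holds if and only if $E$ has a singular point of any kind in $D$. It also holds for every $\a$ with $\theta_1\le\a_1<\a_2$, if $\lambda$ is allowed to depend on $\a_2-\a_1$. For these $\a$, the global theorem of \cite{L2} is true without change (Theorem \ref{global}).

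\medskip

Here is the plan. Section 2 proves Theorem \ref{counter} by projecting on the two axes. Section 3 lists the general facts that we quote and gives two lemmas on minimal graphs. In Section 4 the same projections show that an entire minimal set with two orthogonal ends is a pair of planes or a hyperbola. In Section 5 we blow up at the scale where $E$ stops being a pair of graphs, and obtain Theorem \ref{main}. Section 6 draws the global and local consequences.

From geometric measure theory we need only rectifiability, compactness, monotonicity and Allard's theorem. No result of \cite{L1} or \cite{L2} is used. The comparison with solutions of a Dirichlet problem, the third derivative estimates and the energy bounds of \cite[Sections 3--6]{L2} are not needed, nor is any regularity theorem near singular cones.

Several ideas are borrowed. The stopping time comes from \cite{L1,L2}, and the idea of enlarging a hole in a projection from \cite{L2}. Proving minimality by adding the areas of orthogonal projections is a method of Morgan (see \cite{Mo}), and Theorem \ref{counter} is a direct application of it. As far as we know, the conflict with \cite{L2} has not been pointed out. The equality case of the projection inequality is used in \cite{L1} to prove a uniqueness theorem for $P$.

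The results closest to Section 4 concern oriented surfaces. Lee \cite{Lee} and Li and Wang \cite{LW} classify stationary integral cycles asymptotic to suitable pairs of planes, and Edelen, Franco Reyna and Minter \cite{EFM} classify entire area-minimizing surfaces of density two. Our use of the flux, followed by a comparison of areas at infinity, parallels \cite[Theorem 3.5]{Lee}. These theorems do not apply here, because a minimal set may have triple junctions and need not be a cycle.

\medskip

\noindent\textbf{Notation.} $D(p,r)=\{|z-p_1|<r,\ |w-p_2|<r\}$ is the bidisc with center $p=(p_1,p_2)$, and $\C^*=\C\bs\{0\}$. The letters $z,w$ also denote the two projections $\R^4\to\C$, and $|S|$ is the area of $S\subset\C$. The slope of the graph of $u$ is the operator norm of $du$. A \emph{hyperbola} is a set $\{zw=c\}$ or $\{z\bar w=c\}$ with $c\ne0$. A linear map is \emph{conformal} if it is zero or a similarity, of either orientation.

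\section{Projections, and a minimal set which is not a cone}

Let $T$ be a plane, and let $s_1,s_2$ and $t_1,t_2$ be the singular values of $z|_T$ and $w|_T$. Their four squares add up to $2$. Hence the Jacobians $J_z=s_1s_2$ and $J_w=t_1t_2$ satisfy
\begin{equation}\label{jac}
1-J_z-J_w=\tfrac12(s_1-s_2)^2+\tfrac12(t_1-t_2)^2\ge0,
\end{equation}
with equality exactly when $z|_T$ and $w|_T$ are both conformal.

For a rectifiable set $A$ of finite measure, put $e(A)=H^2(A)-|z(A)|-|w(A)|$. Let $N_z(t)$ and $N_w(t)$ count the points of $A$ where $z=t$ and $w=t$ respectively. By the area formula,
\begin{equation}\label{excess}
e(A)=\int_A(1-J_z-J_w)\,dH^2+\int_\C(N_z-1)_++\int_\C(N_w-1)_+.
\end{equation}
So $e(A)$ is nonnegative, and is nondecreasing in $A$.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\varphi$ be a deformation, and let $B$ be a closed ball containing $\{\varphi\ne id\}$ and its image. Choose $R$ so large that $A=\{(t,c/t):R^{-1}\le|t|\le R\}$ contains a neighborhood of $H_c\cap B$ in $H_c$. Both $z$ and $w$ are injective and conformal on $A$, so $e(A)=0$.

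The map $t\mapsto z(\varphi(t,c/t))$ is the identity on the boundary of the planar annulus $z(A)$. It thus has degree one at each interior point, and $z(\varphi(A))\supset z(A)$. Likewise $w(\varphi(A))\supset w(A)$. Since $e(\varphi(A))\ge0$,
\[H^2(\varphi(A))\ge|z(A)|+|w(A)|=H^2(A).\]
Finally $H_c\bs\varphi(H_c)=A\bs\varphi(A)$ and $\varphi(H_c)\bs H_c=\varphi(A)\bs A$. We conclude by subtracting $H^2(A\cap\varphi(A))$ from both sides.
\end{proof}

\begin{rem}
The argument of \cite{L2} breaks down at Proposition 2.28, which claims that the projections of $E$ cover a full disc. The projections of $H_c$ miss $0$. The proof given there straightens the two sheets of $E$ while moving the omitted fiber away from the second plane. For $H_c$ this is impossible, because the second sheet winds around the omitted fiber $\{z=0\}$. Step 2 in Section 4 is the form of this argument that survives.
\end{rem}

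\section{General regularity properties, and two lemmas on minimal graphs}

We quote the following facts.

\medskip

\noindent(F1) A reduced minimal set $E$ in $U$ is rectifiable \cite{Alm}. The deformations $id+tY$ show that it is stationary: $\int_E\dv_EY\,dH^2=0$ for all $Y\in C^1_c(U,\R^4)$. Consequently $r^{-2}H^2(E\cap B(x,r))$ is nondecreasing in $r$ while $B(x,r)\subset U$. If it is constant on $(0,\infty)$, then $E$ is a cone with vertex $x$ \cite[\S\S17, 19]{Si}.

\medskip

\noindent(F2) Any sequence of reduced minimal sets $E_k$, in a fixed ball or in balls that exhaust $\R^4$, has a subsequence which converges locally in Hausdorff distance. The limit $E$ is a reduced minimal set, and $H^2|_{E_k}\to H^2|_E$ weakly \cite[Lemmas 3.3, 3.12, 4.7]{Da}.

\medskip

\noindent(F3) Allard's theorem (\cite{All}, \cite[\S24]{Si}) and elliptic regularity have two consequences. First, in (F2), near any point where $E$ is a smooth surface, $E_k$ is eventually a single smooth graph over $E$, and converges to $E$ smoothly. Second, there is $\e_0\in(0,\frac12)$ such that every stationary Lipschitz graph of slope at most $\e_0$ is smooth.

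\medskip

Next we recall the Gauss map \cite{CO}. Let $T$ be an oriented plane with a positive orthonormal basis $f_1,f_2$. For a real linear map $\ell:\R^4\to\C$, set $\partial\ell=\ell(f_1)-i\ell(f_2)$. Then $\partial z\,\partial\bar z+\partial w\,\partial\bar w=0$, and the ratios
\begin{equation}\label{gauss}
g(T)=\frac{\partial w}{\partial z},\qquad h(T)=\frac{\partial\bar w}{\partial z}=-\frac{\partial\bar z}{\partial w}
\end{equation}
do not depend on the basis. If $z|_T$ is an orientation preserving isomorphism, then $\partial z\ne0$. In that case $g$ and $h$ are defined, and both vanish exactly when $T=P^1$. The function $h$ is also defined if $w|_T$ is an orientation preserving isomorphism. If $h(T)=0$, then $\partial\bar z=\partial\bar w=0$, so $T$ is a complex line.

The coordinates are harmonic on a minimal surface. Hence, on an oriented minimal surface, $g$ and $h$ evaluated on the tangent plane are holomorphic wherever they are defined. The next lemma will keep tangent planes from drifting along a long annulus.

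\begin{lem}\label{mean}
Let $f$ be holomorphic on a smooth compact annulus. If $|f-c_1|\le\eta$ on one boundary curve and $|f-c_2|\le\eta$ on the other, then $|c_1-c_2|\le2\eta$.
\end{lem}

\begin{proof}
The annulus is conformally $\{1\le|\zeta|\le R\}$ for some $R$, and $f$ has the same mean value on the two circles.
\end{proof}

The second lemma is the classical expansion of an end (compare \cite{CO,Sch}).

\begin{lem}\label{ends}
Let $G=\{w=u(z),\,|z|>R_0\}$ be a smooth minimal graph of bounded slope. Then its tangent planes tend to a plane $T$ at infinity. Near infinity, $G$ has a conformal parametrization
\begin{equation}\label{expand}
X(\zeta)=\re(A\zeta)+a\log|\zeta|+b+O(|\zeta|^{-1}),
\end{equation}
where $a,b\in\R^4$, $\zeta\mapsto\re(A\zeta)$ is a similarity onto $T$, and $a\perp T$.
\end{lem}

\begin{proof}
In the coordinate $z$, the conformal structure of $G$ has bounded dilatation. By the measurable Riemann mapping theorem, some quasiconformal homeomorphism $z\mapsto\zeta$ of the sphere, fixing $\infty$, is a conformal coordinate on $G$. Such maps are H\"older continuous, so $|z|\le C|\zeta|^K$ near infinity (see \cite[Chapters III and V]{Ah}). The position vector $X$ is therefore harmonic in $\zeta$ with polynomial growth:
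\[X=a\log|\zeta|+\re\sum_{j\le m}A_j\zeta^j,\qquad A_j\in\C^4.\]
Conformality says that $2\zeta X_\zeta=a+\sum jA_j\zeta^j$ has square zero for the complex bilinear dot product.

If no positive power occurred, we would get $a\cdot a=0$, and $X$ would be bounded. So we may take $m\ge1$ and $A_m\ne0$, and then $A_m\cdot A_m=0$. Thus $t\mapsto\re(A_mt)$ is a similarity onto a plane $T$, which is the limit of the tangent planes. The slope bound makes $z|_T$ injective, so $z$ winds $\pm m$ times around $0$ along large circles $|\zeta|=R$. As $\zeta\mapsto z$ is a homeomorphism, $m=1$. The coefficient of $\zeta$ in the square now gives $A_1\cdot a=0$, that is, $a\perp T$.
\end{proof}

\section{Entire minimal sets with two orthogonal ends}

\begin{pro}\label{rigid}
Let $F$ be a reduced minimal set in $\R^4$. Suppose that, outside a bounded set, $F$ is the union of two smooth graphs $w=u^1(z)$ and $z=u^2(w)$ over exteriors of discs, whose slopes tend to $0$ at infinity. Then $F$ is a translate of $P$ or of a hyperbola.
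\end{pro}

\begin{proof}
\emph{Step 1: after a translation, $zw$ is bounded on $F$.}
Expand the two ends as in (\ref{expand}). The limit planes are $P^1$ and $P^2$, so the logarithmic coefficients satisfy $a_1\in P^2$ and $a_2\in P^1$. On the $i$-th end, the integral of the outer conormal along $|\zeta|=R$ is
\[\int_0^{2\pi}R\,\partial_RX(Re^{i\theta})\,d\theta=2\pi a_i.\]
Apply stationarity to a field which is constant on the bounded part of $F$ cut out by these two curves, and use the divergence theorem on the two ends. This gives $a_1+a_2=0$, and hence $a_1=a_2=0$.

It follows that $u^1=q_2+O(|z|^{-1})$ and $u^2=q_1+O(|w|^{-1})$ for some $q\in\C^2$. We move $q$ to the origin, and get
\begin{equation}\label{bound}
|zw|\le M\quad\mbox{on }F
\end{equation}
for some $M>0$. In particular, the part of $F$ where $z$ lies in a given compact subset of $\C^*$ is compact.

\medskip

\emph{Step 2: $z(F)$ and $w(F)$ contain $\C^*$.}
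Suppose that $z(F)$ misses a point of $\C^*$. After a rotation of $z$ and a dilation, this point is $3$. By the compactness just noted, $z(F)$ misses a small disc around $3$. For large $R$, consider the discs
\[\Delta'=\{|z-R|\le R-2\}\ \subset\ \Delta=\{|z-R|\le R-1\}\ \subset\ \{|z|\ge1\}.\]
Let $\rho:\C\to\C$ be a Lipschitz map which is the identity outside $\Delta'$, and which on $\Delta'\cap z(F)$ is the radial projection from $3$ onto $\partial\Delta'$. Set
\[\varphi(z,w)=\big(\rho(z),\ \min\{1,\dist(z,\Delta')\}\,w\big).\]
This map moves only points with $z\in\Delta$. On $K=F\cap z^{-1}(\Delta)$ we have $|w|\le M$. So we can multiply $\varphi-id$ by a cut-off function of $w$ without changing it on $F$, and obtain a deformation. Minimality gives $H^2(K)\le H^2(\varphi(K))$.

The part of $K$ above $\Delta'$ is sent into a circle. Above the collar $\Delta\bs\Delta'$, the Lipschitz constant of $\varphi|_K$ is bounded independently of $R$. Moreover $F\cap\{|z|\ge1\}$ consists of the first end and a fixed compact set, so its measure above the collar is $O(R)$. Hence $H^2(\varphi(K))=O(R)$. But the first end alone gives $H^2(K)\ge\pi(R-1)^2-O(1)$, a contradiction. The proof for $w$ is the same.

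\medskip

\emph{Step 3: the projections are conformal and essentially injective.}
The ends give $H^2(F\cap B(0,R))\le2\pi R^2+o(R^2)$. By monotonicity, $H^2(F\cap B(0,R))\le2\pi R^2$ for all $R$. By Step 2 and (\ref{bound}), each projection of $F\cap B(0,R)$ contains the set
\[\{t\in\C^*:|t|^2+M^2|t|^{-2}<R^2\},\]
whose area is $\pi\sqrt{R^4-4M^2}$ for large $R$. Therefore
\[0\le e(F\cap B(0,R))\le2\pi\big(R^2-\sqrt{R^4-4M^2}\big)\longrightarrow0.\]
Since $e(F\cap B(0,R))$ is nondecreasing in $R$, it is always zero. By (\ref{jac}) and (\ref{excess}), $z$ and $w$ are conformal on almost every tangent plane, and $J_z+J_w=1$ there. Also, almost every $t\in\C$ has exactly one preimage in $F$ under $z$, and exactly one under $w$.

\medskip

\emph{Step 4: identification of $F$.}
For almost every $t$, let $(t,W(t))$ be the point of $F$ above $t$. Take a real function $\phi\in C_c^\infty(\C^*)$, and regard it as a function of $z$ on $\R^4$. For $j=3,4$, the field $Y=x_j\nabla\phi-\phi\nabla x_j$ has compact support on $F$. Let $f_1,f_2$ be an orthonormal basis of the tangent plane. In $\dv_FY$ the first order terms cancel, and conformality of $z$ gives
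\[\dv_FY=x_j\sum_{l=1,2}\nabla^2\phi\big(z(f_l),z(f_l)\big)=x_j\,J_z\,\Delta\phi.\]
By stationarity and the area formula, $\int_\C W\Delta\phi=0$. By Weyl's lemma, $W$ agrees almost everywhere with a harmonic function on $\C^*$. Since $|W(t)|\le M/|t|$, this function is $c/t+c'/\bar t$ for some $c,c'\in\C$.

Its graph lies in $F$, because $F$ is closed. Its differential is conformal by Step 3, so $cc'=0$. Thus $F$ contains a hyperbola or $P^1$. By symmetry, $F$ contains a hyperbola or $P^2$. In all cases $F$ contains a set $S$ which is either a hyperbola or $P$.

Both projections of $S$ already cover $\C^*$. Step 3 and the area formula then give $H^2(F\bs S)=\int_{F\bs S}(J_z+J_w)=0$. As $S$ is closed and $F$ is reduced, $F=S$.
\end{proof}

\section{A stopping time argument, and conclusion}

It is enough to prove Theorem \ref{main} for $\e\le\e_0$. Fix such an $\e$, and let $E$ be a reduced minimal set in $B(0,1)$.

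A bidisc $D(p,r)\subset D(0,\frac1{200})$ is a \emph{core} of $E$ if $E\cap\overline D\bs D(p,r)$ is the union of two smooth graphs
\begin{align*}
G^1&=\{w=u^1(z):\ |z|\le\tfrac12,\ |z-p_1|\ge r\},\\
G^2&=\{z=u^2(w):\ |w|\le\tfrac12,\ |w-p_2|\ge r\}
\end{align*}
of slope at most $\e$, with $|u^1-p_2|\le\frac r2$ and $|u^2-p_1|\le\frac r2$ on the inner circles. Integrating along rays, we then have everywhere
\begin{equation}\label{cone}
|u^1(z)-p_2|\le\tfrac12|z-p_1|,\qquad|u^2(w)-p_1|\le\tfrac12|w-p_2|.
\end{equation}
In particular the two graphs are disjoint.

We say that $E$ is a \emph{neck} if the following two conditions hold, possibly after replacing $w$ by $\bar w$.
\begin{itemize}
\item $E\cap\overline D$ is a smooth annulus, bounded by curves $\gamma^1\subset\{|z|=\frac12\}$ and $\gamma^2\subset\{|w|=\frac12\}$.
\item It can be oriented so that, at each point, $z$ or $w$ is an orientation preserving local diffeomorphism, with $z$ having this property along $\gamma^1$ and $w$ along $\gamma^2$.
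\end{itemize}

\begin{pro}\label{dich}
If $d_{0,1}(E,P)$ is small enough, then either $E$ satisfies (a) of Theorem \ref{main}, or $E$ is a neck.
\end{pro}

\begin{proof}
Otherwise there are sets $E_k$ with $d_{0,1}(E_k,P)\to0$ which have neither property. By (F3), $E_k\to P$ smoothly away from the origin. So, for large $k$, $E_k$ has a core $D(0,\delta_k)$ with $\delta_k\to0$, and the slopes of its two graphs along the outer circles tend to $0$. Starting from this core, and for as long as possible, replace the current core by a core which is compactly contained in it and has a quarter of its radius.

\medskip

\emph{Step 1: the process stops.}
If it does not, the cores shrink to a point $p\in B(0,\frac1{100})$. Then $E_k\cap\overline D\bs\{p\}$ consists of two disjoint minimal graphs over punctured discs. By (\ref{cone}), they extend to $\e$-Lipschitz graphs through $p$. Each extended graph is stationary, since cutting off a test field in $B(p,s)$ changes the first variation by $O(s)$. By (F3), both are smooth. The blow-up limit of $E_k$ at $p$ is the union of their tangent planes, which are transverse. Thus (a) holds, contrary to our assumption.

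\medskip

\emph{Step 2: blow-up at the last core.}
Let $D(p_k,r_k)$ be the last core, and set $F_k=r_k^{-1}(E_k-p_k)$. Note that $p_k\to0$ and $r_k\to0$. By (F2), a subsequence of $F_k$ converges to a reduced minimal set $F$ in $\R^4$. By (\ref{cone}) and the slope bound, we may assume that the rescaled graphs $G^i_k$ converge too. Hence $F\bs\overline D(0,1)$ consists of two disjoint graphs $G^1,G^2$ of slope at most $\e$, over $\{|z|>1\}$ and $\{|w|>1\}$, which satisfy (\ref{cone}) with $p=0$. By (F3) they are smooth, and $G^i_k\to G^i$ smoothly on compact sets.

Let $T$ be the limit plane of $G^1$ given by Lemma \ref{ends}, and orient $G^1_k$, $G^1$ and $T$ by $z$. Let $\eta>0$. For $R$ large, $g$ and $h$ are within $\eta/2$ of $g(T)$ and $h(T)$ on $G^1\cap\{|z|=R\}$. For $k$ large, they are then within $\eta$ of these values on $G^1_k\cap\{|z|=R\}$, and within $\eta$ of $0$ on the outer boundary of $G^1_k$. Lemma \ref{mean} gives $|g(T)|,|h(T)|\le2\eta$. As $\eta$ is arbitrary, $T=P^1$. In the same way, the limit plane of $G^2$ is $P^2$. So Proposition \ref{rigid} applies to $F$.

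\medskip

\emph{Step 3: neither limit is possible.}
Suppose that $F=P+q$. Then $|q_1|,|q_2|\le\frac12$ by (\ref{cone}). By (F3), $F_k\cap\overline D(0,2)\bs D(q,\frac14)$ consists for large $k$ of two graphs, which converge smoothly to the two planes and continue the $G^i_k$. Hence $D(p_k+r_kq,\frac14r_k)$ is a core, compactly contained in $D(p_k,r_k)$. This contradicts the choice of the last core.

Suppose now that $F$ is a translate of a hyperbola. After replacing $w$ by $\bar w$ if necessary, $F=H_c+q$. Then $F\cap\overline D(0,2)$ is a compact annulus which meets $\partial D(0,2)$ transversally. With its complex orientation, both $z$ and $w$ are orientation preserving local diffeomorphisms on it. By (F3), $F_k\cap\overline D(0,2)$ has the same properties for large $k$. Attaching the remaining parts of $G^1_k$ and $G^2_k$, we see that $E_k$ is a neck. This is again a contradiction.
\end{proof}

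\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda$ and $\cos\theta_1$ small, and put $d=d_{0,1}(E,P_\a)$. By (\ref{near}) and Proposition \ref{dich}, either (a) holds or $E$ is a neck. These cases exclude each other. It remains to bound $\a_2-\a_1$ when $E$ is a neck.

By (F3), $E$ is $C^2$ close to a plane in a neighborhood of fixed size of each $\gamma^i$. A linear form of norm one that vanishes on $P^2_\a$ is harmonic on $E$, and is bounded by $d$ in the neighborhood of $\gamma^2$. By the interior gradient estimate, the tangent planes along $\gamma^2$ are within $Cd$ of $P^2_\a$. Likewise, those along $\gamma^1$ are within $Cd$ of $P^1$.

By the definition of a neck, $h$ is holomorphic on the whole annulus. We have just seen that $|h|\le Cd$ on $\gamma^1$ and $|h-h(P^2_\a)|\le Cd$ on $\gamma^2$, where $P^2_\a$ is oriented by $w$. Lemma \ref{mean} and the maximum principle give
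\begin{equation}\label{small}
|h(P^2_\a)|\le Cd,\qquad\mbox{and}\qquad|h|\le Cd\ \mbox{ on }E\cap\overline D.
\end{equation}
Finally, by (\ref{gauss}),
\[|h(P^2_\a)|=\frac{\cos\a_1\mp\cos\a_2}{\sin\a_1+\sin\a_2}\ge\tan\frac{\a_2-\a_1}2,\]
where the plus sign occurs if $w$ was replaced by $\bar w$. Hence $\a_2-\a_1\le C_0d$.
\end{proof}

\section{Consequences for global and local regularity}

We end with corrected forms of Theorems 7.1 and 7.2 of \cite{L2}. The constants are those of Theorem \ref{main}, for a fixed $\e\le\e_0$.

\begin{thm}\label{global}
Let $\a_1\ge\theta_1$, and let $E$ be a reduced minimal set in $\R^4$ such that $r_n^{-1}E\to P_\a$ for some sequence $r_n\to\infty$. Then either $E$ is a translate of $P_\a$, or $\a_1=\a_2$ and $E$ is a smooth complex conic in the coordinates $(z,w)$ or $(z,\bar w)$.
\end{thm}

\begin{proof}
By (F1) and (F2), $R^{-2}H^2(E\cap B(0,R))\to2\pi$. Apply Theorem \ref{main} to $r_n^{-1}E$ for large $n$. If (a) holds for some $n$, then $E$ has a point with the same density as at infinity. By (F1), $E$ is a cone with this vertex, and hence a translate of $P_\a$.

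Otherwise all these sets are necks. Then $E$ is smooth, and $\a_1=\a_2$ because $d_{0,1}(r_n^{-1}E,P_\a)\to0$. Along a subsequence, the choice between $w$ and $\bar w$ is always the same. Letting $n\to\infty$ in (\ref{small}), we find that every tangent plane of $E$ is a complex line. A closed complex curve in $\C^2$ whose area in $B(0,R)$ is asymptotic to $m\pi R^2$ is algebraic of degree $m$ \cite{St}. Here $m=2$.
\end{proof}

The conics do occur when $\a_1=\a_2=\frac\pi2$, by Theorem \ref{counter}. We do not decide whether they are minimal sets when $\a_1=\a_2<\frac\pi2$.

\begin{thm}
Let $E$ be as in Theorem \ref{main}. Suppose that $E$ has a singular point in $D$, or that $E\cap\overline D$ is simply connected, or that $C_0\,d_{0,1}(E,P_\a)<\a_2-\a_1$. Then $E$ has a point $p\in B(0,\frac1{100})$ of type $2\P$. Moreover $E\cap\overline D=\Phi\big((P+p)\cap\overline D\big)$ for a smooth diffeomorphism $\Phi$ of $\overline D$ onto its image, with $\Phi(p)=p$ and $\|d\Phi-I\|\le\e$.
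\end{thm}

\begin{proof}
Each of the three assumptions excludes (b). In case (a), let $p$ be the crossing point, and take $\Phi(z,w)=\big(z+u^2(w)-p_1,\ w+u^1(z)-p_2\big)$.
\end{proof}

\end{document}
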